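\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\mathrm{supp}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{No left-ordering on Thompson's group F is isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We show that the space of left-orderings of Thompson's group F is a Cantor set. More generally, a group of piecewise-affine or piecewise-projective homeomorphisms of the interval has an isolated left-ordering only if it embeds into $\Q$. This answers a question of Deroin, Navas and Rivas.

\medskip
\noindent{\bf Keywords:} Left-orderings, isolated points, piecewise-affine homeomorphisms, Thompson's group F.

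\medskip
\noindent{\bf AMS Mathematics Subject Classification:} 06F15, 20F60, 37E05.

\section*{Introduction}

The left-invariant total orders on a group $\Gamma$ form a compact, totally disconnected space $\LO(\Gamma)$, which is metrizable when $\Gamma$ is countable \cite{sikora}. Its isolated points are the orderings that can be singled out by prescribing finitely many signs. For a countable left-orderable group, their existence is the only obstruction to $\LO(\Gamma)$ being a Cantor set.

Tararin classified the groups for which $\LO(\Gamma)$ is finite (see \cite{KM}). Isolated points also occur in infinite spaces of orderings, for example for braid groups \cite{DD} and for the bi-orderable group $F_2\times\Z$ \cite{MR}. They do not occur for free products \cite{rivas}. For solvable groups the answer is complete \cite{RT}.

\bigskip
\noindent{\bf Theorem [C. Rivas, R. Tessera].} {\em If $\Gamma$ is countable, left-orderable and virtually solvable, then $\LO(\Gamma)$ is finite or homeomorphic to the Cantor set.}
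\bigskip

Here we are concerned with Thompson's group F, which consists of the increasing piecewise-affine homeomorphisms of $[0,1]$ with dyadic break points and slopes in $2^{\Z}$. (Unless otherwise stated, ``piecewise'' means that there are finitely many pieces.) Navas and Rivas \cite{NR} determined all the {\em bi-orderings} on F, and found that exactly eight of them are isolated among bi-orderings. For left-orderings, Deroin, Navas and Rivas \cite[Example 2.2.28]{DNR} record as open the question of whether $\LO(\mathrm{F})$ is a Cantor set, and add that it is open for every non-solvable group of piecewise-affine homeomorphisms of the interval. General results exclude the Conradian orderings on F, and those with trivial Conradian soul, from being isolated \cite{navas,clay}. Much has also been learnt about the actions of these groups on the line \cite{BMRT,BGM}.

We answer the question for all these groups. For a homeomorphism $g$ of $[0,1]$, let $\supp(g)$ be the open set $\{t: g(t)\neq t\}$. We call a group of increasing homeomorphisms of $[0,1]$ {\em admissible} if:

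\smallskip
\noindent -- the support of each element has finitely many connected components,

\smallskip
\noindent -- for each $t\in[0,1]$, the left germs at $t$ of the elements fixing $t$ form a solvable group, and so do the right germs.

\smallskip
\noindent Groups of piecewise-affine homeomorphisms are admissible, since their germ groups are Abelian. So are groups of piecewise-projective homeomorphisms of the interval, or of the line (identified with $]0,1[$), since their germ groups are metabelian. The latter include the groups of Monod \cite{monod} and of Lodha and Moore \cite{LM}.

\bigskip
\noindent{\bf Theorem.} {\em Let $\Gamma$ be a group each of whose finitely generated subgroups is isomorphic to an admissible group. If $\Gamma$ does not embed into $(\Q,+)$, then $\LO(\Gamma)$ has no isolated point. In particular, $\LO(\mathrm{F})$ is a Cantor set, and so is $\LO(\Gamma)$ for every countable non-Abelian group $\Gamma$ of increasing piecewise-affine or piecewise-projective homeomorphisms of the interval.}
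\bigskip

The exception is necessary, because a subgroup of $\Q$ has at most two left-orderings. An ordering whose positive cone is finitely generated as a semigroup is isolated, so the theorem also shows that F has no such ordering.

The proof bears some resemblance to that of \cite{NR}. There, a bi-ordering is read on its topmost convex jump, by means of Conrad's homomorphism. Elements supported on subintervals, which can be moved around by conjugacy, are then used to play the left end of an interval against the right one. For a left-ordering there is no such homomorphism, and signs are not preserved by conjugacy. We work instead near the bottom of the convex series, and show that isolation produces there a {\em cusp}: a point of the line with very small stabilizer, near which some element $h$ contracts on the left and expands on the right. Elements with small support are then used to play the two sides of the cusp against each other. We have no control over which subgroup carries the cusp, so even for F the proof has to deal with all subgroups at once.

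Several ingredients are borrowed. Approximating an ordering by moving the base point is an idea from \cite{navas}. The convex jump just above the Conradian soul is studied in \cite{RT} and \cite{matsumoto}. The fact that commuting homeomorphisms cannot cross is central in \cite{RT} and \cite{BMRT}. Our way of producing commuting elements is that of Brin and Squier \cite{BS}.


\section{Some preliminaries}

\subsection{On convex subgroups}

A left-ordering $\preceq$ on $\Gamma$ is determined by its positive cone $P=\{g: g\succ id\}$. The sets arising in this way are the semigroups $P$ for which $\Gamma$ is the disjoint union of $P$, $P^{-1}$ and $\{id\}$. We say that a finite set $S\subset P$ {\em isolates} $\preceq$ if no other positive cone contains $S$. Such a set exists if and only if $\preceq$ is isolated in $\LO(\Gamma)$.

A subgroup is {\em convex} if it contains every element lying between two of its elements. The convex subgroups form a chain under inclusion. If $H$ is convex, then $\preceq$ induces a $\Gamma$-invariant total order on the set $\Gamma/H$. The following facts are well known (compare \cite[\S 2.1]{RT}).

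\begin{lem}\label{convex}
{\em An isolated left-ordering has finitely many convex subgroups. Its restriction to each of them is isolated, and so is the ordering induced on the quotient by a normal convex subgroup.}
\end{lem}

\noindent{\bf Proof.} Let $S$ isolate the ordering with cone $P$. If $H$ is convex and $Q$ is any positive cone on $H$, then $(P\setminus H)\cup Q$ is a positive cone on $\Gamma$. Hence $S\cap H$ isolates the restriction to $H$. If $H$ is also normal, any cone on $\Gamma/H$ combines lexicographically with $P\cap H$, so the image of $S\setminus H$ isolates the quotient ordering.

Finally, let $H_1\subsetneq H_2$ be convex. Applying the first construction twice, we see that changing the signs of the elements of $H_2\setminus H_1$, and no others, gives a left-ordering. So $S$ meets $H_2\setminus H_1$, and there are at most $|S|+1$ convex subgroups. $\hfill\square$

\subsection{On Archimedean quotients}

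A left-ordering is {\em Archimedean} if for all positive $f,g$ there is $n$ with $g\prec f^n$. By the theorem of H\"older and Conrad \cite{conrad}, a group with such an ordering is order-isomorphic to a subgroup of $(\R,+)$. We also need the following part of Tararin's classification \cite[Theorem 5.2.1]{KM}.

\bigskip
\noindent{\bf Theorem [V. Tararin].} {\em A left-orderable group $\Gamma$ with finitely many left-orderings has a series $\{id\}=\Gamma_0\lhd\dots\lhd\Gamma_m=\Gamma$ whose quotients are non-trivial subgroups of $\Q$, and such that for $2\leq i\leq m$ some element of $\Gamma_i$ acts on $\Gamma_{i-1}/\Gamma_{i-2}$ as multiplication by a negative rational number.}
\bigskip

In a bi-orderable group, a positive power of a non-trivial element is never conjugate to a negative power of it. So a bi-orderable group with finitely many left-orderings has $m\leq1$, that is, it embeds into $\Q$.

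\begin{lem}\label{arch}
{\em Let $G$ be a bi-orderable group with an isolated left-ordering. Let $H$ be a normal convex subgroup which embeds into $\Q$. If the ordering induced on $G/H$ is Archimedean, then $G$ embeds into $\Q$.}
\end{lem}

\noindent{\bf Proof.} Identify $G/H$ with a subgroup $A$ of $\R$. By Lemma \ref{convex}, its ordering is isolated by a finite set $S$. Suppose that $a,b\in A$ are linearly independent over $\Q$. Choose a $\Q$-linear map $\varphi:\R\to\R$ with $\varphi(a)=0$ and $\varphi(b)=1$. For small $\varepsilon>0$, the homomorphism $\psi(r)=r+\varepsilon\varphi(r)$ is positive on $S$. Since $\psi(b)/\psi(a)\neq b/a$, there are integers $m,n$ with $ma+nb>0>\psi(ma+nb)$. Order $A$ by the sign of $\psi$, using the original ordering on $\ker\psi$. This is a different ordering for which $S$ is positive, a contradiction.

Thus $A$ embeds into $\Q$, and $G$ is countable and metabelian. By the theorem of Rivas and Tessera, $\LO(G)$ is finite, so $G$ embeds into $\Q$. $\hfill\square$

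\subsection{On primitive actions}

All actions on ordered sets are assumed to preserve the order. Let $G$ act transitively on a totally ordered set $\Omega$ with more than one point; then $\Omega$ has no endpoints. A {\em block} is a non-empty convex set $B\subset\Omega$ such that each $g(B)$ is equal to $B$ or disjoint from it. The action is {\em primitive} if the only blocks are $\Omega$ and the singletons.

If $\Omega$ is densely ordered, the action extends to its Dedekind completion $X$ (without endpoints), which we endow with the order topology. Bounded monotone sequences in $X$ converge, and $X$ is isomorphic to $\R$ if $\Omega$ is countable. An action on $X$ is {\em minimal} if all orbits are dense. An interval is {\em compressible} if every non-empty open interval contains one of its images under $G$. The next lemma is standard in the theory of ordered permutation groups (see \cite{glass}).

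\begin{lem}\label{prim}
{\em Assume that $\Omega$ is densely ordered.

\noindent{\rm (i)} If the action on $\Omega$ is primitive, then the action on $X$ is minimal.

\noindent{\rm (ii)} If a group acts minimally on $X$, and one of its elements fixes some point and moves another, then every point of $X$ lies in a compressible open interval.}
\end{lem}

\noindent{\bf Proof.} (i) Suppose that some orbit is not dense, and let $J$ be a maximal interval in the complement of its closure. Then $J\cap\Omega$ is a block with more than one point. Hence $J$ contains $\Omega$, and so $J=X$, which is absurd.

(ii) Let $f$ be such an element. There are points $p,q$ such that $p$ is the only fixed point of $f$ in the closed interval $I$ with endpoints $p\neq q$. Replacing $f$ by $f^{-1}$ if necessary, $f^n(q)$ converges to $p$. Given a non-empty open interval $W$, choose $g$ with $g(p)\in W$. Then $gf^n(I)\subset W$ for large $n$. So the interior of $I$ is compressible. Its translates are compressible too, and they cover $X$ by minimality. $\hfill\square$


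\section{Actions with a cusp}

We say that an action of a group $C$ on $\R$ by increasing homeomorphisms has a {\em cusp} at $x$ if it is minimal and there exist an element $h\in C$ and an open interval $V\ni x$ such that:

\smallskip
\noindent (C1) $h(x)=x$, and $h(y)>y$ for every $y\in V\setminus\{x\}$,

\smallskip
\noindent (C2) the identity is the only element of $C$ fixing both $x$ and another point of $V$.

\smallskip
\noindent By (C2), such an action is faithful. We write $V_-$ and $V_+$ for the parts of $V$ strictly to the left and strictly to the right of $x$. Since the limit of a monotone orbit of $h$ is a fixed point of $h$, condition (C1) gives
\begin{equation}\label{conv}
\lim_{n\to+\infty}h^{n}(y)=x \ \mbox{ for } y\in V_-,
\qquad
\lim_{n\to+\infty}h^{-n}(y)=x \ \mbox{ for } y\in V_+.
\end{equation}

\subsection{From isolated orderings to cusps}

\begin{prop}\label{cusp}
{\em Let $\Gamma$ be a bi-orderable group which does not embed into $\Q$. If $\Gamma$ has an isolated left-ordering, then some subgroup of $\Gamma$ generated by three elements acts on $\R$ with a cusp.}
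\end{prop}

\noindent{\bf Proof.} Let $\preceq$ be the isolated ordering. By Lemma \ref{convex}, its convex subgroups form a finite chain. Let $H$ be the largest one that embeds into $\Q$ (possibly the trivial group), and let $G$ be the next one. Then $G$ does not embed into $\Q$. The restriction of $\preceq$ to $G$ is isolated by some finite set $S\subset G$.

Let $\Omega=G/H$, and let $x\in\Omega$ be the trivial coset. An element $g\in G\setminus H$ is positive if and only if $g(x)>x$. If $B$ is a block containing $x$, then its stabilizer $\{g: g(x)\in B\}$ is a convex subgroup containing $H$, so it is $H$ or $G$. The action of $G$ on $\Omega$ is therefore primitive.

\medskip
\noindent{\bf Claim 1.} The set $\Omega$ is densely ordered, and some element of $G$ fixes a point of its completion $X$ without acting trivially.

\smallskip
If $\Omega$ is not densely ordered then, by transitivity, every point has an immediate successor and an immediate predecessor. The points separated from $x$ by finitely many others form a block, so $\Omega$ is isomorphic to $\Z$, and $G$ acts by translations. Then $H$ is normal and $G/H$ is infinite cyclic, which contradicts Lemma \ref{arch}.

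Next, suppose that every element with a fixed point in $X$ acts trivially. Then $H$ is the kernel of the action. For positive $g\notin H$, the sequence $g^n(x)$ is unbounded, since otherwise its limit would be fixed by $g$. So $G/H$ is Archimedean, which again contradicts Lemma \ref{arch}.

\medskip
By Lemma \ref{prim}, the point $x$ lies in a compressible open interval $U\subset X$. Shrinking $U$, we may assume that $s(y)>y$ for all $s\in S\setminus H$ and all $y\in U$.

\medskip
\noindent{\bf Claim 2.} For each $y\in U\setminus\{x\}$ there is $s\in S\cap H$ such that $s(y)<y$.

\smallskip
Consider the left-ordering $\preceq_y$ on $G$ for which $g$ is positive if either $g(y)>y$, or $g(y)=y$ and $g\succ id$. If the claim fails for $y$, then every element of $S$ is positive for $\preceq_y$, so $\preceq_y$ coincides with $\preceq$ on $G$. Choose $g\in G$ sending $U$ into the open interval with endpoints $x$ and $y$. This element moves $x$ towards $y$, and $y$ towards $x$. It thus has opposite signs for $\preceq$ and $\preceq_y$, a contradiction.

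\medskip
In particular, $H$ is non-trivial. Fix a {\em negative} element $h\in H$. Since $H$ embeds into $\Q$, each $s\in S\cap H$ satisfies $s^p=h^{-q}$ for some positive integers $p,q$. By Claim 2, we get $h(y)>y$ for all $y\in U\setminus\{x\}$.

Choose $k_-,k_+\in G$ such that the points $x_-=k_-(x)$ and $x_+=k_+(x)$ lie in $U$ and $x_-<x<x_+$. As in (\ref{conv}), the sequence $h^n(x_-)$ increases to $x$, and $h^{-n}(x_+)$ decreases to $x$. Let $C=\langle h,k_-,k_+\rangle$, and let $\Omega'$ be the $C$-orbit of $x$. This set is countable. It is densely ordered, because $x$ has no immediate successor in it.

\medskip
\noindent{\bf Claim 3.} The action of $C$ on $\Omega'$ is primitive.

\smallskip
Let $B\subset\Omega'$ be a block containing $x$ and another point $g(x)$, with $g\in C$. Then $g(B)=B$, so $B$ also contains $g^{-1}(x)$, and thus has points on both sides of $x$. It follows that $B$ contains $h^n(x_-)$ and $h^{-n}(x_+)$ for large $n$. As $h(B)=B$, it contains $x_-$ and $x_+$. So all three generators of $C$ preserve $B$, and $B=\Omega'$.

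\medskip
Identify the completion of $\Omega'$ with $\R$. By Lemma \ref{prim}, the action of $C$ on it is minimal. Let $V=\,]x_-,x_+[\,\subset\R$. The intervals $[h^n(x_-),h^{n+1}(x_-)[$ and $[h^{-n-1}(x_+),h^{-n}(x_+)[$, for $n\geq0$, cover $V\setminus\{x\}$. The element $h$ sends each of them entirely to its right, which proves (C1). A non-trivial element of $C$ fixing $x$ lies in $H$. It therefore shares a non-trivial power with $h$, and has the same fixed points as $h$. This proves (C2). $\hfill\square$

\subsection{Commutators and normal subgroups}

In this subsection, $C$ is any group acting on $\R$ with a cusp, and $x,h,V$ are as in the definition. Conditions (C1) and (C2) persist when $V$ is shrunk. By Lemma \ref{prim}(ii) applied to $h$, we may and do assume that $V$ is compressible.

The next lemma compares the two sides of the cusp.

\begin{lem}\label{cross}
{\em Let $f,g\in C$ be non-trivial elements such that $f$ fixes a point of $V_+$ and $g$ fixes a point of $V_-$. Let $g_n=h^ngh^{-n}$. For all large $n$, one of the commutators $[f^{\pm1},g_n^{\pm1}]$ sends some point of $V$ to a different point of $V$. In particular, $f$ and $g_n$ do not commute.}
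\end{lem}

\noindent{\bf Proof.} By (C2), neither $f$ nor $g$ fixes $x$. Passing to inverses if necessary, we may assume that $f(y)>y>g(y)$ on an open interval $W\ni x$. Let $b\in V_+$ be the first fixed point of $f$ to the right of $x$, and let $a\in V_-$ be the first fixed point of $g$ to the left of $x$.

By (\ref{conv}), for large $n$ both $a_n=h^n(a)$ and $h^{-n}(b)$ lie in $W$. Then $f(y)>y$ on $[a_n,b[$, and $g(y)<y$ on $]a,h^{-n}(b)]$. So $g_n$ fixes $a_n$, and $g_n(y)<y$ on $]a_n,b]$. The point $c=g_n(b)$ thus lies in $]a_n,b[\,\subset V$, and
$$fg_nf^{-1}g_n^{-1}(c)=fg_n(b)=f(c)\in\,]c,b[\,\subset V. \eqno\square$$

A subgroup of $C$ {\em acts freely} if none of its non-trivial elements fixes a point of $\R$. Notice that the trivial subgroup acts freely, while $C$ does not.

\begin{lem}\label{free}
{\em Let $A$ be a normal subgroup of $C$ that acts freely. Then $k(V)\cap V=\emptyset$ for each non-trivial $k\in A$. If $A$ is non-trivial, it contains a non-trivial element of the center of $C$.}
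\end{lem}

\noindent{\bf Proof.} The graphs of two distinct elements of $A$ do not meet, so pointwise comparison defines a total order $<$ on $A$. This order is reversed by inversion and preserved by conjugacy in $C$.

Suppose that a non-trivial $k\in A$ sends a point of $V$ into $V$. As $V$ is compressible, there are conjugates $k_1,k_2>id$ of $k^{\pm1}$, and points $y_1,y_2$, such that $y_1,k_1(y_1)\in V_+$ and $y_2,k_2(y_2)\in V_-$. Let $u$ be the smaller of $k_1$ and $k_2$. Then
$$y_2<k_2^{-1}(x)\leq u^{-1}(x)<x<u(x)\leq k_1(x)<k_1(y_1),$$
so both $u(x)$ and $u^{-1}(x)$ lie in $V\setminus\{x\}$. By (C1), the element $v=huh^{-1}\in A$ satisfies $v(x)>u(x)$ and $v^{-1}(x)>u^{-1}(x)$. Thus $v>u$ and $v^{-1}>u^{-1}$, which is impossible. This proves the first assertion.

The translates of $V$ under $C$ cover $\R$. By normality and the first assertion, each contains at most one point of the orbit $A(x)$. So this orbit has no accumulation point. If $A$ is non-trivial, the orbit then has a first point to the right of $x$, and $A$ has a least element $z>id$. Conjugacy preserves $<$, hence $z$ is central in $C$. $\hfill\square$

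\begin{lem}\label{normal}
{\em If $N_1$ and $N_2$ are normal subgroups of $C$ and neither acts freely, then $[N_1,N_2]$ does not act freely. The same is therefore true of $N_1\cap N_2$.}
\end{lem}

\noindent{\bf Proof.} Each $N_i$ contains a non-trivial element with a fixed point. By minimality, we can conjugate these to $f\in N_1$ fixing a point of $V_+$ and $g\in N_2$ fixing a point of $V_-$. Lemma \ref{cross} gives a non-trivial $k\in[N_1,N_2]$ with $k(V)\cap V\neq\emptyset$. By Lemma \ref{free}, $[N_1,N_2]$ does not act freely. $\hfill\square$


\section{Left-orderings on admissible groups}

\subsection{Ruling out cusps}

\begin{prop}\label{nocusp}
{\em A finitely generated admissible group has no action on $\R$ with a cusp.}
\end{prop}

\noindent{\bf Proof.} Suppose that $C$ is such a group and acts with a cusp. Let $x,h,V$ be as above, with $V$ compressible. Two actions of $C$ are now involved. {\em Supports} will always refer to the action on $[0,1]$, and {\em freeness} to the action on $\R$.

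The set of points of $[0,1]$ that are not fixed by all of $C$ is the union of the supports of the generators. It thus has finitely many components $O_1,\ldots,O_m$. The infimum and the supremum of an orbit are fixed by $C$, so every orbit in $O_i$ accumulates at both endpoints of $O_i$. In particular, a compact interval in $O_i$ can be sent to the right of any given point of $O_i$, and so has arbitrarily many pairwise disjoint images.

The groups of one-sided germs of $C$ at the endpoints of the $O_i$ are solvable. Hence some term $N$ of the derived series of $C$ has trivial germs at all of them. In other words, for each $u\in N$ and each $i$, the set $\supp(u)\cap O_i$ is contained in a compact subinterval of $O_i$. Since $C$ does not act freely, repeated use of Lemma \ref{normal} shows that $N$ does not act freely.

\medskip
\noindent{\bf Claim 1.} The group $N$ acts faithfully on one of the intervals $O_i$.

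\smallskip
If $z\in N$ is central in $C$, then each set $\supp(z)\cap O_i$ is $C$-invariant and relatively compact in $O_i$, hence empty. So $z=id$. By Lemma \ref{free}, no non-trivial subgroup of $N$ that is normal in $C$ acts freely.

Let $K_i$ be the kernel of the action of $N$ on $O_i$. It is normal in $C$. If all the $K_i$ were non-trivial, none would act freely, and by Lemma \ref{normal} neither would $K_1\cap\dots\cap K_m$. But this intersection is trivial.

\medskip
Denote this interval by $O$. Let $E\subset[0,1]$ be the finite set of endpoints of the components of $\supp(h)$.

\medskip
\noindent{\bf Claim 2.} For each non-empty open interval $W\subset\R$, there is a non-trivial $f\in N$ which fixes a point of $W$ and such that $\supp(f)\cap O$ is contained in a compact interval $J\subset O$ disjoint from $E$.

\smallskip
Take a non-trivial $u\in N$ with a fixed point in $\R$, and a compact interval $I\subset O$ containing $\supp(u)\cap O$. Let $r=|E|+1$, and choose $c_1,\ldots,c_r\in C$ such that the intervals $c_j(I)$ are pairwise disjoint. The elements $u_j=c_juc_j^{-1}$ of $N$ commute on $O$. By Claim 1, they commute.

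Each $u_j$ fixes a point of $\R$, and we show by induction that they have a common fixed point. Suppose that the closed set $Y\subset\R$ of common fixed points of $u_1,\ldots,u_{j-1}$ contains a point $y$. This set is invariant under $u_j$. As $u_j$ has a fixed point, one of the monotone sequences $u_j^{n}(y)$, $u_j^{-n}(y)$ is bounded. Its limit lies in $Y$ and is fixed by $u_j$.

Let $p\in\R$ be fixed by all the $u_j$. By minimality, there is $w\in C$ with $w(p)\in W$. The $r$ intervals $wc_j(I)$ are pairwise disjoint, so one of them avoids $E$. For this index $j$, take $J=wc_j(I)$ and $f=wu_jw^{-1}$.

\medskip
Apply Claim 2 to $W=V_+$ to get an element $f$ and an interval $J$. Apply it to $W=V_-$ to get an element $g$ and an interval $J'$.

\medskip
\noindent{\bf Claim 3.} The interval $J'$ lies in a component of $\supp(h)$.

\smallskip
Otherwise, since $J'$ avoids $E$, it is fixed pointwise by $h$. The elements $hgh^{-1}$ and $g$ of $N$ then agree on $O$, so they are equal by Claim 1. The set of fixed points of $g$ in $\R$ is therefore invariant under $h$. It is closed and meets $V_-$, so it contains $x$ by (\ref{conv}). This contradicts (C2).

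\medskip
By Claim 3, as $n\to+\infty$ the intervals $h^n(J')$ shrink to a point of $E$. Since $J$ is compact and avoids $E$, they are disjoint from $J$ for large $n$. The elements $f$ and $h^ngh^{-n}$ of $N$ then commute on $O$, and hence commute by Claim 1. This contradicts Lemma \ref{cross}. $\hfill\square$

\subsection{Proof of the main theorem}

Every admissible group is bi-orderable. Indeed, declare a non-trivial element $g$ to be positive if $g(t)>t$ on the leftmost component of $\supp(g)$. Exactly one of $g,g^{-1}$ is positive, and positivity is preserved by products and conjugacy.

Let $\Gamma$ be as in the theorem, and suppose that it does not embed into $\Q$. Its finitely generated subgroups are bi-orderable, so $\Gamma$ is bi-orderable by the usual compactness argument (see \cite{DNR}). If $\LO(\Gamma)$ had an isolated point, Proposition \ref{cusp} would give a finitely generated subgroup acting on $\R$ with a cusp. This subgroup is isomorphic to an admissible group, contrary to Proposition \ref{nocusp}.

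If $\Gamma$ is also countable, then $\LO(\Gamma)$ is non-empty, compact, metrizable, totally disconnected and without isolated points. It is therefore a Cantor set. $\hfill\square$

\begin{rem}
The condition on germs cannot be dropped. Let $F_2$ act faithfully by real-analytic diffeomorphisms on $[0,1/2]$, and let $\Z$ act with support $]1/2,1[$. This realizes $F_2\times\Z$ as a group in which every support has finitely many components, and this group has isolated left-orderings \cite{MR}.
\end{rem}

\begin{rem}
The number of pieces must also be finite. Let $\widetilde{\mathrm{T}}$ be the group of all lifts to $\R$ of the elements of Thompson's circle group T. Its elements are piecewise-affine with a discrete set of break points. It contains the braid group $B_3$ as the preimage of a copy of $\mathrm{PSL}(2,\Z)$, and $B_3$ has isolated left-orderings \cite{DD}.

Nevertheless, $\LO(\widetilde{\mathrm{T}})$ is a Cantor set. Indeed, every action of $\widetilde{\mathrm{T}}$ on the line without global fixed points is semiconjugate, up to orientation, to the standard one \cite{MT}. Apply this to the dynamical realization of a left-ordering (see \cite{navas}). It shows that the stabilizer of some point $p$ for the standard action is convex. This stabilizer is a non-Abelian group of piecewise-affine homeomorphisms of $[p,p+1]$. By our theorem and Lemma \ref{convex}, the ordering is not isolated.
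\end{rem}

\end{document}
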